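\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Flat geometry and uniform asymptotics of Laguerre polynomials with arbitrary complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the strong asymptotics of the Laguerre polynomials $L_n^{(\alpha)}(z)$ in the whole $z$-plane, with error $O(1/n)$ and with constants independent of $\alpha\in\C$. No relation between $\alpha$ and $n$ is assumed. For non-real varying parameters such results were known when $\alpha/n$ tends to a non-real limit.

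The same estimates locate the individual zeros, with an error of optimal order. They also give a necessary and sufficient condition for the convergence of the zero-counting measures, and their limit, for every complex sequence with $\alpha_n/n\to A$.

The proofs rest on a description of the associated quadratic differential as a flat surface built on one Euclidean triangle. It provides paths along which the Liouville--Green approximation is uniform, however the critical graph degenerates.
\end{abstract}

\section{Introduction}

The generalized Laguerre polynomial
\[
L_n^{(\alpha)}(z)=\sum_{k=0}^n\binom{n+\alpha}{n-k}\frac{(-z)^k}{k!}
\]
has degree $n$ for each $\alpha\in\C$ and solves
\begin{equation}\label{ode}
zY''+(\alpha+1-z)Y'+nY=0,
\end{equation}
see \cite[Ch.~V]{Sz}. It vanishes at the origin exactly when the number
\[
\delta=\dist(\alpha,\{-1,\dots,-n\})
\]
is zero. We are concerned with its behavior when $n$ is large and $\alpha$ is arbitrary.

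The usual setting is a sequence $L_n^{(\alpha_n)}(nx)$ with $\alpha_n/n\to A$. The zeros then gather on trajectories of the quadratic differential
\[
\varpi_A=-\frac{D_A(x)}{x^2}\,dx^2,\qquad D_A(x)=(x-A)^2-4x,
\]
whose zeros are $x_\pm=(1\pm\sqrt{A+1})^2$. For real $\alpha_n$ the limits are known. When $A\ge0$ the zeros fill $[x_-,x_+]$, see for instance \cite{DS}. When $A<-1$ they fill an arc \cite{MMO,KM1}. For $-1<A<0$, Kuijlaars and McLaughlin \cite{KM2} discovered that the limit also depends on the exponential rate at which $\alpha_n$ approaches the integers. D\'iaz Mendoza and Orive \cite{DO} proved the analogous result for $A=-1$; see \cite{AMM} for a recent account. In several ranges of real parameters, complete expansions have been derived from \eqref{ode}, see \cite{DGS,Du} and the references there.

Non-real parameters were treated by Atia, Mart\'inez-Finkelshtein, Mart\'inez-Gonz\'alez and Thabet \cite{AMMT}, whose paper is our starting point. They determined the critical graph of $\varpi_A$ for $A\notin\R$, and obtained weak and strong asymptotics when $\alpha_n/n\to A\in\C\setminus\R$. The corresponding quadratic differentials for Jacobi polynomials were later studied in \cite{MMT,SS}.

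These results leave out the non-real sequences for which $\alpha_n/n$ approaches the real line or infinity. The gap cannot be closed by continuity. For example, it will follow from Theorem~\ref{thm:weak} that for $\alpha_n=-\lfloor n/2\rfloor+ie^{-n}$ half of the zeros stay away from the short trajectory of $\varpi_{\alpha_n/n}$.

In this paper we remove all assumptions on the parameter. The results, stated in Section~\ref{sec:results}, are the following.
\begin{itemize}
\item Theorems~\ref{thm:strong} and~\ref{thm:local} give the strong asymptotics for all $z$, with error $O(1/n)$ uniformly in $\alpha$. The sensitivity to the integers is carried by one explicit constant.
\item Theorem~\ref{thm:zeros} matches all but a bounded number of the zeros with explicit points.
\item Theorem~\ref{thm:weak} describes the limit distributions of the zeros for all complex sequences.
\end{itemize}
We consider leading terms only, and we do not compute the absolute constants.

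In place of the Riemann--Hilbert method of \cite{AMMT,KM1,KM2} we use Olver's error bounds along progressive paths \cite[Ch.~6]{Ol}, with the large parameter $n+\frac12$ as in \cite{DGS}. The comparison equations for merging critical points are those of \cite{Ol2,BD}. The idea of controlling a turning point from a curve around it comes from \cite{DGS} and from the local parametrices of Riemann--Hilbert analysis. The periods and gamma factors that appear below are familiar in exact WKB analysis, see \cite{IK}. The uniformity comes from the flat model of Section~\ref{sec:flat}, combined with the scale-free estimates of Section~\ref{sec:aux}.

\section{Flat geometry of a family of quadratic differentials}\label{sec:flat}

By conjugation it suffices to consider $\Im\alpha\ge0$. We assume $\Im\alpha>0$ and recover real $\alpha$ as a limit (Remark~\ref{rem:real}). \emph{The positive constants $c,C$, and those implied by $O$ and $\asymp$, are absolute} unless we say otherwise. Put
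\[
N=n+\tfrac12,\qquad M=N+\alpha,\qquad A=\alpha/N,\qquad\theta=\arg M\in(0,\pi),
\]
\[
D(z)=(z-\alpha)^2-4Nz,\qquad \varpi=\frac{D(z)}{4z^2}\,dz^2 .
\]
The zeros of $D$ are the turning points $z_\pm=(\sqrt N\pm\sqrt M)^2$, and $z=Nx$ turns $\varpi$ into $-N^2\varpi_A/4$. \emph{Flat} lengths and distances are taken in the metric $|\varpi|^{1/2}$. The words horizontal and vertical refer to a local parameter $\xi$ with $d\xi^2=\varpi$, so the trajectories of $\varpi_A$ are vertical. We write $d=d(z)$ for the flat distance from $z$ to $\{z_-,z_+\}$.

We use the following part of \cite[Theorem 1]{AMMT}. For $\Im A>0$, the differential $\varpi_A$ has exactly one finite critical trajectory $\gamma_A$. It joins $x_-$ to $x_+$ and is homotopic in $\C\setminus\{0\}$ to an arc avoiding $(0,\infty)$. Exactly one critical trajectory tends to the origin, and it starts at $x_-$. We set $\gamma=N\gamma_A$, and let $R$ be the branch of $\sqrt D$ in $\C\setminus\gamma$ with $R(z)\sim z$ at infinity.

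Let $T$ be the closed triangle in the $\xi$-plane with vertices
\[
p_0=0,\qquad p_1=\pi iN,\qquad p_2=\pi iM .
\]
Its sides $e_N=[p_0,p_1]$, $e_\alpha=[p_1,p_2]$ and $e_M=[p_2,p_0]$ have outer normals $N$, $\alpha$ and $-M$. Erect on them the perpendicular outer half-strips $H_N,H_\alpha,H_M$, and put $X=T\cup H_N\cup H_\alpha\cup H_M$. We close $X$ up to a surface $\mathcal X$ in three steps:
\begin{itemize}
\item glue the two infinite edges of $H_\alpha$ by the translation $\pi i\alpha$;
\item insert a plane sector of angle $2\pi-\theta$ between the edges of $H_M$ and $H_N$ at $p_0$;
\item insert a sector of angle $\theta$ between the edge of $H_N$ at $p_1$ and the edge of $H_M$ at $p_2$.
\end{itemize}
We call the glued $H_\alpha$ the \emph{cylinder}. It is covered by the half-plane $\Pi=H_\alpha+\pi i\alpha\mathbb Z$. The union of $H_N$, $H_M$ and the two sectors is the \emph{exterior}. For $\xi\in X$ let $\xi^*$ be the nearest point of $T$, and let $t=|\xi-\xi^*|$. In a sector, $t$ denotes the distance to the apex.

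\begin{theorem}\label{thm:flat}
There is a conformal bijection $Z:\mathcal X\to\C\setminus\{0\}$ carrying $d\xi^2$ to $\varpi$, with
\[
Z(p_0)=z_+,\qquad Z(p_1)=Z(p_2)=z_-,\qquad Z(e_N)=\gamma.
\]
We have $d\xi=R\,dz/(2z)$ on $T\cup H_M\cup H_\alpha$, the opposite sign holds on $H_N$, and $R(0)=-\alpha$. Finally, $d=\min_j|\xi-p_j|$ on $X$, and $d=t$ in the sectors.
\end{theorem}

\begin{proof}
The surface $\mathcal X$ is a topological annulus with two cone points, $p_0$ and $p_1\sim p_2$, each of angle $3\pi$. Continue $\xi$ from $H_M$ once counterclockwise through the exterior. It becomes $-\xi$ in $H_N$, and returns to $H_M$ as $\xi-\pi i(N+M)$. Hence $d\xi^2$ is a quadratic differential on $\mathcal X$ with two simple zeros.

The end of the cylinder is a puncture carrying a double pole. In the exterior the level curves of $t$ have length $2\pi t+\const$, so that end has infinite modulus and is also a puncture. A zero-free holomorphic $1$-form which defines a complete metric at a puncture is meromorphic there \cite[Lemma 9.6]{Os}. Thus $d\xi^2$ is meromorphic on a sphere, and its second pole has order $4$ by a count of degrees.

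Choose the coordinate $z$ so that these poles are $0$ and $\infty$, and $d\xi/dz\to1/2$ in $H_M$. Then $d\xi^2=(z^2-2\beta_1z+\beta_0)\,dz^2/(4z^2)$. The period $-\pi i(N+M)$ gives $\beta_1=N+M$, and the period $\pi i\alpha$ gives $\beta_0=\alpha^2$. So $d\xi^2=\varpi$.

The side $e_N$ is vertical, hence $Z(e_N)=\gamma$. The vertical ray going up from $p_1$ lies in $\Pi$, so its image tends to the origin and $Z(p_1)=z_-$. The signs of $d\xi$ were found above. Since $z\to0$ as $\xi\to\infty$ in the direction $\alpha$, we get $R(0)=-\alpha$.

The function claimed to be $d$ is continuous across the gluings, is $1$-Lipschitz, and vanishes at the cone points. So it is at most $d$. Conversely, $\C\setminus X$ consists of the three open normal cones of $T$, and the points of each cone are nearer to its apex than to the other vertices. Hence the segment from $\xi\in X$ to a nearest vertex stays in $X$. This gives the opposite inequality.
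\end{proof}

From now on we identify points of $\mathcal X$ with their images under $Z$. A non-horizontal side of $T$ is called \emph{left} or \emph{right} according as its outer normal has negative or positive real part.

\begin{lemma}\label{lem:paths}
\textup{(a)} Suppose that $t$ does not decrease initially along a vertical ray starting in the exterior. Then $t$ never decreases along it, the ray tends to $z=\infty$, and it consists of at most five pieces, each in one half-strip or sector. Such a ray starts at every exterior point with $t>0$.

\textup{(b)} Let $\xi\in T$, let $e$ be a right (left) side met by the horizontal line through $\xi$, and let $r=\frac12\min(d(\xi),N)$. There is a path from $\xi$, made of a segment in $T$ and an outer normal ray of $e$, along which the real part does not decrease (increase) and $d\ge cr$.
\end{lemma}

\begin{proof}
(a) In the exterior, $t$ is of class $C^1$ and convex along straight lines. This gives the monotonicity, and shows that one of the two vertical directions is admissible. The ray visits the four parts of the exterior in cyclic order, and meanwhile the gradient of $t$ turns by at most $\pi/2$. A full circuit would turn it by $2\pi$.

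(b) The width of $T$ is $\pi\Im\alpha\le\min(|e_M|,|e_\alpha|)$. Hence $d(\xi)\le2|e|$ if $e\ne e_N$, and $r\le|e|$ in all cases. Let the horizontal line meet $e$ at $\eta$. If $|\eta-\xi|\le r/2$, take the segment $[\xi,\eta]$.

Otherwise choose $\eta'\in e$ with $|\eta'-\eta|\le r/4$ and $d(\eta')\ge r/100$. This is possible because three discs of radius $r/100$ cannot cover a segment of length $r/4$. The segment $[\xi,\eta']$ has slope at most $1$ in absolute value. The real part of any vertex $p$ is an extreme value of the real part on $T$. So one of the endpoints $\xi_0$ of the segment satisfies, for all $\tau$ on it,
\[
|\tau-\xi_0|\le\sqrt2\,|\Re(\tau-\xi_0)|\le\sqrt2\,|\tau-p| .
\]
Therefore $|\tau-p|\ge|\xi_0-p|/3\ge r/300$. Along an outer normal ray the distance to every vertex increases.
\end{proof}

\section{Auxiliary functions and estimates}\label{sec:aux}

Let $P=(-1)^nn!\,L_n^{(\alpha)}$ be the monic polynomial. In $\C\setminus\gamma$ put $s=(z-N-M+R)/2$. Then
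\[
z=\frac{(s+N)(s+M)}{s},\qquad R=s-\frac{NM}{s},\qquad s(0)=-M .
\]
In particular $s\neq0,-N$ and $s^2\ne NM$. So the function
\begin{equation}\label{Phi}
\Phi(z)=s^n\Bigl(1-\frac{NM}{s^2}\Bigr)^{-1/2}\Bigl(1+\frac Ns\Bigr)^{-\alpha}e^{NM/s},
\end{equation}
with both middle factors equal to $1$ at infinity, is holomorphic and zero-free in $\C\setminus\gamma$. Also $P/\Phi\to1$ at infinity. Logarithmic differentiation shows that locally
\begin{equation}\label{Phi2}
\Phi=\const\cdot D^{-1/4}z^{-\alpha/2}\exp\Bigl(\frac z2-\int\frac{R\,dz}{2z}\Bigr).
\end{equation}
Let $\Phi_1$ be equal to $\Phi$ on $T\cup H_M\cup H_\alpha$, continued analytically across $e_N$. Going around $z_+$ in \eqref{Phi2} we find
\[
\Phi_1=ie^{-2\xi}\Phi\quad\text{on }H_N .
\]

Write $\vartheta=z\,d/dz$. If $Y$ solves \eqref{ode}, then $u=z^{\alpha/2}e^{-z/2}Y$ solves $\vartheta^2u=Du/4$. Hence $D^{1/4}u$, as a function of $\xi$, solves
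\begin{equation}\label{LG}
W''=(1+V)W,\qquad V=\frac{4\vartheta h-h^2}{4D},\qquad h=\frac z{z-z_+}+\frac z{z-z_-}.
\end{equation}
In what follows $W$ denotes the particular solution $e^{-\xi}P/\Phi_1$. Put $S=P(0)/\Phi(0)$. At the far ends of the half-strips,
\begin{equation}\label{ends}
e^{\xi}W\to1\ \text{ in }H_M,\qquad e^{\xi}W\to S\ \text{ in }H_\alpha,\qquad e^{-\xi}W\to-i\ \text{ in }H_N .
\end{equation}
The $\xi$-derivatives of these three expressions tend to $0$, because $P/\Phi$ is holomorphic at $0$ and at $\infty$.

\begin{lemma}\label{lem:V}
We have $|V|\le C/d^2$. Consequently $\int|V||d\xi|\le C/r$ along any segment or ray, contained in $X$ or in a sector, on which $d\ge r$.
\end{lemma}

\begin{proof}
Let $z_0$ be the turning point nearest to $z$ in the Euclidean sense, $\ell=|z-z_0|$ and $m=|z|/\ell$. By \eqref{LG}, $|V|\le Cm(1+m)/|D|$. So we must prove
\[
d^2\le\frac{C|D(z)|}{m(1+m)}.
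\]
If $m\ge2$, then $|\tau|\ge|z|/2$ and $|D(\tau)|\le2|D(z)|$ for $\tau\in[z,z_0]$. Hence $d\le C|D(z)|^{1/2}/m$.

If $m<2$, go from $z$ along the circle $|\tau|=|z|$ to the argument of $z_0$, and then radially to $z_0$. On this path $|\tau-z|\le C\ell$, so $|D(\tau)|\le C|D(z)||\tau-z_0|/\ell$. The circular part has flat length at most $C|D(z)|^{1/2}$. If $|z_0|\le|z|$, so has the radial part, because $|\tau-z_0|\le|\tau|$ on it. If $|z_0|>|z|$, the radial part has flat length at most $C|D(z)|^{1/2}\log(1+1/m)$. In both cases $d\le C|D(z)|^{1/2}m^{-1/2}$.

The second assertion follows from the formula for $d$ in Theorem~\ref{thm:flat}.
\end{proof}

The next lemma is the classical Liouville--Green estimate \cite[Ch.~6]{Ol}.

\begin{lemma}\label{lem:LG}
Consider a path along which $\Re\xi$ does not decrease and $\int|V||d\xi|\le\varepsilon\le1$. Let $e^{-\xi}w$ solve \eqref{LG}. Assume that $|w-1|+|w'|\le\varepsilon$ at the final point or, for an infinite path, that $w\to1$ and $w'\to0$. Then $|w-1|+|w'|=O(\varepsilon)$ on the whole path. For an infinite path exactly one such solution exists. The same holds for $e^{\xi}w$ if $\Re\xi$ does not increase.
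\end{lemma}

\begin{proof}
If $\xi_0$ comes after $\xi$ on the path, then
\[
w(\xi)=w(\xi_0)+\frac{e^{2(\xi-\xi_0)}-1}{2}\,w'(\xi_0)+\frac12\int_\xi^{\xi_0}\bigl(1-e^{2(\xi-\tau)}\bigr)V(\tau)w(\tau)\,d\tau .
\]
The exponentials have modulus at most $1$. Gronwall's inequality and differentiation give the bounds and the uniqueness. Successive approximation gives the existence.
\end{proof}

The three limits \eqref{ends} take the place of connection formulas.

\begin{proposition}\label{prop:two}
Let two paths start at $\xi$, each ending with an outer normal ray and each satisfying $\int|V||d\xi|\le\varepsilon\le c$. Suppose that the real part does not increase along the first and does not decrease along the second. Put $a=1$ if the first ends in $H_M$, and $a=S$ if it ends in the cylinder. Put $b=1$ if the second ends in $H_N$, and $b=0$ otherwise. Then
\[
W(\xi)=ae^{-\xi}(1+O(\varepsilon))-ibe^{\xi}(1+O(\varepsilon)).
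\]
\end{proposition}

Here the paths run in $X$, except that in the cylinder they may run in its cover $\Pi$.

\begin{proof}
Let $F_+\sim e^\xi$ and $F_-\sim e^{-\xi}$ be the solutions given by Lemma~\ref{lem:LG} on the first and the second path. Write $[f,g]=fg'-f'g$. Evaluating at $\xi$ gives $[F_-,F_+]=2+O(\varepsilon)$. Evaluating at the far ends gives $[W,F_+]=2a$ and $[F_-,W]=-2ib$, by \eqref{ends}. It remains to use
\[
[F_-,F_+]\,W=[W,F_+]\,F_-+[F_-,W]\,F_+ .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:S}
With principal branches,
\begin{equation}\label{S}
S=(\alpha+1)(\alpha+2)\cdots(\alpha+n)\,\alpha^{\alpha+1/2}M^{-M}e^{N}.
\end{equation}
If $|\alpha|\ge1/2$, then $|S|\asymp\min(1,\delta)$. If $\Delta=\dist(\alpha,[-N,0])\ge1$, then $S=1+O(1/\Delta)$.
\end{lemma}

\begin{proof}
Let $S_0$ be the right-hand side of \eqref{S}, and put
\[
g_0(v)=\frac{\Gamma(v+\frac12)}{\sqrt{2\pi}\,v^ve^{-v}},\qquad g_1(v)=\frac{\Gamma(v+1)}{\sqrt{2\pi}\,v^{v+1/2}e^{-v}} .
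\]
The reflection formula gives
\[
S_0=\frac{g_0(M)}{g_1(\alpha)}=(1-e^{2\pi i\alpha})\,g_0(M)\,g_1(-\alpha)=\frac{g_1(-\alpha)}{g_0(-M)} .
\]
In $\Re v\ge0$ we have $|g_0|\asymp1$. If also $|v|\ge1/2$, then $|g_1|\asymp1$ and both functions are $1+O(1/v)$. Use the three expressions for $\Re\alpha\ge0$, $-N\le\Re\alpha\le0$ and $\Re\alpha\le-N$ respectively. This proves both estimates for $S_0$.

Substituting $s=-M$ in \eqref{Phi} gives $S=\pm e^{2\pi ik\alpha}S_0$, where the sign and the integer $k$ depend only on $A$. Fix $A$ and let $n\to\infty$, so that $S_0\to1$. The vertical line through the centroid of $T$ runs to $z=0$ through $e_\alpha$, and to $z=\infty$ through $e_M$. Along it $\int|V||d\xi|\to0$, by Lemmas~\ref{lem:paths}(a) and~\ref{lem:V} and scaling. Lemma~\ref{lem:LG}, applied to $w=P/\Phi$, gives $S\to1$. Hence $k=0$ and the sign is $+$.
\end{proof}

We finish this section with the local variables needed near the turning points. In each row of the table, $K$ is a compact set in the $z$-plane, and $f$ solves the model equation $\partial^2f=qf$. Here $\partial=d/d\zeta$, except in case (B), where $\partial=\zeta\,d/d\zeta$.
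\[
\begin{array}{c|l|c|c|c|c}
&\text{range of }A&K&q&f&\lambda\\ \hline
(\mathrm A_+)&|A+1|\ge\frac1{10}&\{z_+\}&\zeta&\Ai(\zeta)&n^{1/3}\\[3pt]
(\mathrm A_-)&\dist(A,[-1,0])\ge\frac1{20}&\{z_-\}&\zeta&\Ai(\zeta)&n^{1/3}\\[3pt]
(\mathrm W)&|A+1|\le\frac1{10}&Z(e_M)&\frac{\zeta^2}4-M&U(-M,\zeta)&n^{1/2}\\[3pt]
(\mathrm B)&|A+1|\ge\frac1{10},\ \dist(A,[-1,0])\le\frac1{20}&\overline{Z(H_\alpha)}&\frac{\alpha^2}4-\zeta&J_\alpha(2\sqrt\zeta)&n
\end{array}
\]
The parabolic cylinder function $U$ is characterized by
\begin{equation}\label{U}
U(-M,\zeta)\sim\zeta^{n+\alpha}e^{-\zeta^2/4},\qquad\zeta\to\infty,\quad|\arg\zeta|<3\pi/4 .
\end{equation}

Give the $\zeta$-plane the differential $q\,d\zeta^2$, or $q\,d\zeta^2/\zeta^2$ in case (B). Define a set $\widetilde K$ as follows. In cases $(\mathrm A_\pm)$ it is $\{0\}$. In case (W) it is the geodesic segment $[-2\sqrt M,2\sqrt M]$, which has period $\pm\pi iM$. In case (B) it is the closed half-cylinder swept out by the closed geodesics around $0$. This has period $\pm\pi i\alpha$, and its boundary passes through $\alpha^2/4$. The complement of $\widetilde K$ is foliated by the \emph{normal rays}, that is, the geodesics leaving $\widetilde K$ at angles at least $\pi/2$ on both sides.

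The sets $\widetilde K$ and $K$ have the same periods and cone angles. We identify them, together with their normal rays, preserving orientation and length. In cases $(\mathrm A_\pm)$ we let $\zeta<0$ correspond to $\gamma$, and in case (W) we let $2\sqrt M$ correspond to $z_+$.

In each case, a vertex or side of $T$ representing $K$ is at distance more than $N/10$ from the remaining vertices. So a normal ray of $K$ of length $\tau\le N/100$ stays in $X$ or in a sector, and by Theorem~\ref{thm:flat} it ends at a point with $d\ge\tau$. We thus obtain a holomorphic local isometry $z=z(\zeta)$ of
\[
\Omega=\{\zeta:\ \text{the flat distance from $\zeta$ to $\widetilde K$ is at most }N/100\}
\]
onto the corresponding neighborhood of $K$. It pulls $\varpi$ back to the model differential.

Finally, define $G$ by
\begin{align*}
(\mathrm A_\pm)\quad&G=2\sqrt\pi\,\zeta^{1/4}\exp\bigl(\tfrac23\zeta^{3/2}\bigr)\,\Phi,\\
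(\mathrm W)\quad&G=\sigma^{-n-\alpha}\Bigl(1-\frac M{\sigma^2}\Bigr)^{1/2}\exp\Bigl(\frac{\zeta^2}4-\frac{M^2}{2\sigma^2}\Bigr)\Phi,\qquad\zeta=\sigma+\frac M\sigma,\quad|\sigma|^2>|M|,\\
(\mathrm B)\quad&G=(-1)^n\,\Gamma(n+\alpha+1)\,e^{z/2}\Bigl(\frac{z}{z'(0)}\Bigr)^{-\alpha/2}\Bigl(\frac{4q}{D}\Bigr)^{1/4}.
\end{align*}
We take principal branches for $\zeta>0$ in the first line and for $\zeta/\sqrt M>2$ in the second, and continue analytically. In the third line the product of the last two factors is $\sim\zeta^{-\alpha/2}$ at $0$. By \eqref{Phi2} and the signs in Theorem~\ref{thm:flat}, in all cases
\begin{equation}\label{G}
G=\const\cdot z^{-\alpha/2}e^{z/2}(q/D)^{1/4},
\end{equation}
where $q/D$ is holomorphic and zero-free in $\Omega$.

\section{Uniform asymptotics of Laguerre polynomials}

\subsection{Strong asymptotics and zeros}\label{sec:results}

The errors are measured by the $1$-Lipschitz function
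\[
\rho=\min(d,N,2|\alpha|)\ \text{ in the cylinder},\qquad\rho=\min(d,N)\ \text{ elsewhere}.
\]
We call $\alpha$ \emph{resonant} if $\delta\le1/4$. Recall that $\Phi$ and $S$ are given by \eqref{Phi} and \eqref{S}.

\begin{theorem}\label{thm:strong}
There is an absolute constant $C$ such that the following holds for all $n$, all $\alpha$ with $\Im\alpha>0$, and all $z$ with $\rho(z)\ge C$.
\begin{enumerate}
\item[\rm(a)] \textbf{(Exterior.)} If $z$ is in the exterior and $t\ge d/2$, then $P(z)=\Phi(z)(1+O(1/d))$.
\item[\rm(b)] \textbf{(In and near the triangle.)} If $z=Z(\xi)$, $\xi\in X$ and $t\le d/2$, then
\begin{equation}\label{main}
P(z)=\Phi_1(z)\Bigl[a\bigl(1+O(1/\rho)\bigr)-ibe^{2\xi}\bigl(1+O(1/\rho)\bigr)\Bigr],
\end{equation}
where, with $y=\Im\xi^*/\pi$,
\[
a=\begin{cases}1,&y\le\Re M,\\ S,&y>\Re M,\end{cases}\qquad
b=\begin{cases}1,&0\le y\le N,\\0,&\text{otherwise.}\end{cases}
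\]
\item[\rm(c)] \textbf{(Cylinder.)} If $z=Z(\xi)$, $\xi\in H_\alpha$ and $t\ge d/2$, then \eqref{main} holds with $a=S$, and with $b=1$ if $\alpha$ is resonant and $b=0$ otherwise. It remains true if $\xi$ is shifted by a bounded number of periods $\pi i\alpha$.
\end{enumerate}
\end{theorem}

In particular, the one-term asymptotics of \cite{AMMT} extends uniformly to all $A$ away from $[-1,0]$, including unbounded $A$.

\begin{corollary}\label{cor}
Let $\epsilon>0$. If $\dist(A,[-1,0])\ge\epsilon$ and the flat distance from $z$ to $\gamma$ is at least $\epsilon N$, then $P(z)=\Phi(z)(1+O(1/n))$ as $n\to\infty$, with a constant depending only on $\epsilon$.
\end{corollary}

\begin{theorem}\label{thm:local}
Let $n\ge C$. In each of the cases $(\mathrm A_\pm)$, $(\mathrm W)$, $(\mathrm B)$, and for all $\zeta\in\Omega$,
\[
P(z(\zeta))=G\,\Bigl[f(\zeta)\Bigl(1+O\Bigl(\frac1n\Bigr)\Bigr)+\frac{\partial f(\zeta)}{\lambda}\,O\Bigl(\frac1n\Bigr)\Bigr].
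\]
The two error terms are holomorphic in $\Omega$, and their constants are absolute.
\end{theorem}

For every $A$ we have $\rho\ge N/100$ outside the neighborhoods to which Theorem~\ref{thm:local} applies. Hence \emph{Theorems~\ref{thm:strong} and~\ref{thm:local} cover the whole plane with error $O(1/n)$, uniformly in $\alpha$.}

We turn to the zeros. For $1\le k\le n$ put, with the principal logarithm,
\[
\xi_k=\pi i\Bigl(k-\frac14\Bigr)+\frac12\log a_k,\qquad a_k=\begin{cases}1,&k\le\Re M,\\S,&k>\Re M.\end{cases}
\]
If $k\le\Re M$, then $\xi_k\in e_N$. If $k>\Re M$, then $\Re\alpha<-1/2$, and we regard $Z$ as defined on $X'=T\cup H_N\cup\Pi$ by periodicity in $\Pi$. We call $k$ \emph{regular} if $\hat z_k=Z(\xi_k)$ is defined in this way and $\rho(\hat z_k)\ge C_0$, where $C_0$ is a large absolute constant.

\begin{theorem}\label{thm:zeros}
For all $n$ and all $\alpha$ with $\Im\alpha>0$, at most $C$ indices are not regular. To the regular indices correspond distinct simple zeros $z_k$ of $L_n^{(\alpha)}$ such that the flat distance from $z_k$ to $\hat z_k$ is at most $C/\rho(\hat z_k)$. The remaining zeros lie in the set $\{\rho\le C\}$.
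\end{theorem}

\begin{remark}\label{rem:real}
No constant depends on $\Im\alpha$. So one may let $\Im\alpha\downarrow0$ in these estimates, and they apply to real $\alpha$ with the limiting values of $\Phi$, $S$ and $Z$. The triangle then collapses to a segment.
\end{remark}

\begin{remark}
The orders of the errors are sharp for these approximants. Expanding \eqref{Phi} gives $P/\Phi=1-1/(4z)+\cdots$ at infinity. So the error in Theorem~\ref{thm:strong}(a) has exact order $1/d$ there. For bounded $A$, Cauchy's formula on a circle of radius comparable to $N$ shows that it is not $o(1/n)$.

Next, the flat distance from $0$ to the $k$th zero of $\Ai$ is $\pi(k-\frac14)+\frac5{72\pi k}+O(k^{-2})$, see \cite[Ch.~11]{Ol}. By case $(\mathrm A_+)$, the order $1/\rho$ in Theorem~\ref{thm:zeros} is attained.
\end{remark}

In the last result $A$ denotes a limit, and $\alpha_n$ is any complex sequence. Put
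\[
dm_A=\frac{|D_A(x)|^{1/2}}{2\pi|x|}\,|dx| .
\]
For real $A$ the finite critical trajectories of $\varpi_A$ are as follows \cite{AMMT,DO,KM1,KM2}.
\begin{itemize}
\item If $A<-1$, there are two arcs from $x_+$ to $x_-$, one on each side of the origin. We call the left one $\gamma_A$. It has $m_A$-mass $1$.
\item If $A\ge-1$, there is the segment $[x_-,x_+]$, of mass $\min(1,1+A)$. For $A\neq0$ there is also a loop $\Gamma_0$ through $x_-$ around the origin, of mass $|A|$. For $A\ge0$ we put $\gamma_A=[x_-,x_+]$.
\end{itemize}
For $0<r<\infty$ let $\Gamma_r$ be the closed trajectory inside $\Gamma_0$ on which $\bigl|\Re\int_{x_-}^x\sqrt{D_A(v)}\,dv/v\bigr|=r$. Let $\nu_n$ be the normalized zero-counting measure of $L_n^{(\alpha_n)}(nx)$.

\begin{theorem}\label{thm:weak}
Let $\alpha_n\in\C$ and $\alpha_n/n\to A\in\C\cup\{\infty\}$.
\begin{enumerate}
\item[\rm(a)] If $A\in\C\setminus[-1,0)$, then $\nu_n$ converges weakly to $m_A|_{\gamma_A}$.
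\item[\rm(b)] If $A\in[-1,0)$, then $\nu_n$ converges if and only if
\[
r_n=\frac1n\log^+\frac1{\dist(\alpha_n,\{-1,\dots,-n\})}
\]
has a limit $r\in[0,\infty]$. The limit measure is $m_A|_{[x_-,x_+]}+m_A|_{\Gamma_r}$. For $r=\infty$ the second term means the point mass $|A|$ at the origin.
\item[\rm(c)] If $A=\infty$, the zeros of $L_n^{(\alpha_n)}(N+M+\sqrt{NM}\,x)$ have the limit distribution $\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$.
\end{enumerate}
The same holds along subsequences.
\end{theorem}

\subsection{Proofs of the strong asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
(a) Along the ray of Lemma~\ref{lem:paths}(a) we have $d\ge t\ge t(z)$. Apply Lemmas~\ref{lem:V} and~\ref{lem:LG} to $w=P/\Phi$.

(b) We have $d(\xi^*)\ge d(\xi)/2$. The horizontal line through $\xi^*$ meets a left side and a right side. The left one is $e_M$ if $y<\Re M$, and $e_\alpha$ if $y>\Re M$. The right one can be taken to be $e_N$ exactly when $0\le y\le N$. Lemma~\ref{lem:paths}(b) gives two paths from $\xi^*$ on which $d\ge c\rho$.

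Suppose that $\xi\notin T$, so that $\xi^*$ is interior to a side $e$. If $e$ is horizontal, prefix both paths by the vertical segment $[\xi,\xi^*]$. Otherwise $e$ is one of our two sides. In that case replace its path by the normal ray from $\xi$, and prefix the other path by $[\xi,\xi^*]$. Monotonicity and the bound on $d$ are preserved.

Now Lemma~\ref{lem:V} and Proposition~\ref{prop:two} give \eqref{main}. If $y=\Re M$, then $d(\xi^*)\le\pi\Im\alpha$. So $S=1+O(1/\rho)$ by Lemma~\ref{lem:S}, and either value of $a$ may be used.

(c) If $\Re\alpha\ge0$, apply Lemma~\ref{lem:LG} to $w=P/(S\Phi)$ on the normal ray from $\xi$.

Let $\Re\alpha<0$. Move from $\xi$ around the cylinder in the direction $-i\alpha$, which increases the real part. Since $|e_\alpha|>\rho$, within a distance $\rho$ we reach a point $\eta\in H_\alpha$ with $d(\eta^*)\ge\rho/100$. Lift this segment to a segment $[\tilde\xi,\eta]$ in $\Pi$, where $\tilde\xi$ is $\xi$ or $\xi+\pi i\alpha$. On it $d\ge t\ge\rho/2$.

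We apply Proposition~\ref{prop:two} at $\tilde\xi$. The first path is the normal ray. The second goes to $\eta$, then to $\eta^*$, and then through a right side as in Lemma~\ref{lem:paths}(b). This gives \eqref{main} at $\tilde\xi$, with $a=S$ and some $b\in\{0,1\}$. Moreover,
\begin{equation}\label{small}
\Re\tilde\xi\le\Re\eta=-\frac{|\eta^*-p_1|\Im\alpha+t\,|\Re\alpha|}{|\alpha|}\le-\frac{\rho}{100}.
\end{equation}
If $\alpha$ is not resonant, then $|S|\asymp1$ because $|\alpha|\ge\rho/2$. By \eqref{small}, the second term of \eqref{main} is absorbed in the error of the first.

If $\alpha$ is resonant, then $0<\Re M<N$. The only right side is $e_N$, so $b=1$. A shift by $O(1)$ periods changes $e^{2\tilde\xi}$ by $O(\delta|e^{2\tilde\xi}|)=O(|S|/\rho)$, which is again absorbed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We claim that in Theorem~\ref{thm:strong}(b), if $b=1$, then
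\begin{equation}\label{re}
|\Re\xi|\ge\max(t,|\Re\xi^*|),
\end{equation}
with $\Re\xi\ge0$ on $H_N$ and $\Re\xi\le0$ elsewhere. This is clear on $T\cup H_N$. Otherwise $\xi^*$ lies on a left or horizontal side. Let $p$ be its endpoint on $e_N$, and $\beta\in[0,\pi/2]$ its angle with the vertical. Then $-\Re\xi=|\xi^*-p|\sin\beta+t\cos\beta$ and $|\xi^*-p|\ge d-t\ge t$, which proves the claim.

By \eqref{re}, the flat distance from $z$ to $\gamma$ is at most $2|\Re\xi|$. So under the hypotheses one of the two terms in \eqref{main} is exponentially small relative to the other. Also $\rho\ge\min(\epsilon,1)N$, $\alpha$ is not resonant for large $n$, and $S=1+O(1/(\epsilon N))$. The corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\mathcal Y$ be the space of functions $Y/G$, where $Y$ solves \eqref{ode}, and let $\mathcal F$ be the solution space of the model equation. We compare the two spaces on $\partial\Omega$, and then use the maximum principle.

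\emph{Step 1: solutions on the boundary.} Let $\partial\phi=q^{1/2}$. By \eqref{G}, for $y\in\mathcal Y$ the function $q^{1/4}y$ solves \eqref{LG} in the variable $\phi$. The same is true in $\mathcal F$, with $V$ replaced by
\[
\widetilde V=\frac{4q\,\partial^2q-5(\partial q)^2}{16q^3}.
\]
At flat distance $\tau\ge N/100$ from $\widetilde K$, the modulus $|q|$ is at least $c\tau^{2/3}$, $c\tau$ and $c\tau^2$ in the cases $(\mathrm A_\pm)$, (W) and (B) respectively. Since $M$ and $\alpha$ are $O(N)$ in the last two cases, it follows that
\[
\widetilde V=O(\tau^{-2}),\qquad q^{-3/2}\partial q=O(1/\tau).
\]
The curve $\partial\Omega$ has flat length $O(N)$. On it $|q|^{1/2}\ge c\lambda$, and $V=O(N^{-2})$ by Lemma~\ref{lem:V}.

Continue $\phi$ counterclockwise along $\partial\Omega$. In this coordinate the outer normal turns monotonically, by $k\pi$ in one circuit, where $k=3,4,1$ in the cases $(\mathrm A_\pm)$, (W), (B). Let $\zeta_0,\dots,\zeta_k$ be successive points where it has the directions $0,\pi,\dots,k\pi$, so that $\zeta_k$ is $\zeta_0$ after one circuit. Then $\Re\phi$ is monotone between consecutive points, with maxima at even indices and minima at odd ones.

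Call a solution \emph{adapted at $\zeta_j$} if it equals $q^{-1/4}\exp((-1)^{j+1}\phi)\,w$ with $|w-1|+|w'|=O(1/n)$ at $\zeta_j$. By Lemma~\ref{lem:LG}, the same estimate then holds on the arcs adjacent to $\zeta_j$. That lemma also provides adapted solutions $f_j\in\mathcal F$, with $w\to1$ along the normal ray through $\zeta_j$.

We shall choose adapted solutions $y_0,\dots,y_{k-1}\in\mathcal Y$. The germ of $f_k$ at $\zeta_k$ is a constant multiple of the germ of $f_0$ at $\zeta_0$, and we define $y_k$ from $y_0$ with the same constant. Evaluating Wronskians on the arcs gives
\begin{equation}\label{wr}
[y_j,y_{j+1}]=[f_j,f_{j+1}]\,(1+O(1/n))\neq0,\qquad0\le j<k .
\end{equation}

\emph{Step 2: an isomorphism.} We make the choice so that there is a linear isomorphism $L:\mathcal Y\to\mathcal F$ with
\begin{equation}\label{L}
Ly_j=c_jf_j\quad(0\le j\le k),\qquad c_0=c_k=1 .
\end{equation}

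In cases $(\mathrm A_\pm)$ and (W), take $\zeta_0$ on the horizontal normal ray that tends to $+\infty$. Fix the additive constant in $\phi$ by $\Phi/G=q^{-1/4}e^{-\phi}$ near $\zeta_0$. By the definition of $G$ and the behavior of $\Ai$ and $U$ at $+\infty$, we have $f_0=f$. We take $y_0=P/G$. In cases $(\mathrm A_+)$ and (W), the point $z(\zeta_0)$ lies in the sector at $p_0$, so $y_0$ is adapted by Theorem~\ref{thm:strong}(a) and Cauchy's estimate. In case $(\mathrm A_-)$ we have $\dist(p_2,e_N)\ge\pi N/20$. So $z(\zeta_0)$ is at flat distance $N/100$ from $\gamma$, and we use Corollary~\ref{cor} instead.

In cases $(\mathrm A_\pm)$, choose any adapted $y_1,y_2$. By \eqref{wr}, the solutions $y_0,y_1,y_2$ span three distinct lines, and so do $f_0,f_1,f_2$. Hence $L$ exists.

In case (W) there are four lines, and we must match their cross-ratio. Let $y_2$ come from the solution $z^{-\alpha}(1+\cdots)$ of \eqref{ode} at the origin. The point $z(\zeta_2)$ is the image of $p_2-N/100\in\Pi$. Since $\Re\alpha<0$ and $|A+1|\le1/10$, Lemma~\ref{lem:LG} on the ray in the direction $\alpha$ shows that a suitable normalization of $y_2$ is adapted.

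The points $z(\zeta_1)$ and $z(\zeta_3)$ lie on the edges of $H_N$ at $p_0$ and $p_1$. Let both $y_1$ and $y_3$ come from the solution of \eqref{LG} that decays in $H_N$, normalized so as to be adapted. The loop formed by $e_N$ and $e_M$ winds once around the origin. So $Gy_3$ is proportional to the continuation of $Gy_1$ once counterclockwise around $0$. Therefore, for some $\kappa\ne0$,
\[
y_1\propto y_0+\kappa y_2,\qquad y_3\propto y_0+\kappa e^{-2\pi i\alpha}y_2 .
\]
On the other hand, $f_1,f_2,f_3$ decay in the directions $i,-1,-i$. By \eqref{U},
\[
f_2\propto f(-\zeta),\qquad f_1\propto f(\zeta)-e^{\pi i(n+\alpha)}f(-\zeta),\qquad f_3\propto f(\zeta)-e^{-\pi i(n+\alpha)}f(-\zeta).
\]
The cross-ratios agree, so $L$ exists.

In case (B), choose any adapted $y_0$, and define $L$ by $Ly_0=f_0$ and $Ly_1=f_1$. Both spaces have the exponents $\pm\alpha/2$ at $0$, so their monodromy operators have the same characteristic polynomial. By the definition of $y_1$, they have the same matrix in these bases. Since $\alpha\notin\mathbb Z$, it follows that $L$ takes each Frobenius solution to one with the same exponent.

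\emph{Step 3: the estimate.} Define $\mathcal A$ and $\mathcal B$ by
\[
y=\mathcal A\,Ly+\mathcal B\,\partial(Ly)\qquad\text{for all }y\in\mathcal Y .
\]
By Cramer's rule they are holomorphic in $\Omega$. In case (B) this is seen in the Frobenius basis.

By \eqref{wr} and \eqref{L}, all the products $c_jc_{j+1}$ agree up to factors $1+O(1/n)$. Put $\beta=1/c_1$. Then $1/c_j=1+O(1/n)$ for even $j$, and $1/c_j=\beta(1+O(1/n))$ for odd $j$. On the arcs adjacent to $\zeta_j$,
\[
\mathcal A-(-1)^jq^{1/2}\mathcal B\,(1+O(1/n))=c_j^{-1}(1+O(1/n)).
\]
Each arc carries two such equations. Solving them, we get on all of $\partial\Omega$
\begin{equation}\label{AB}
2\mathcal A=\beta+1+O\Bigl(\frac{1+|\beta|}n\Bigr),\qquad 2q^{1/2}\mathcal B=\beta-1+O\Bigl(\frac{1+|\beta|}n\Bigr).
\end{equation}
If $k$ is odd, then $c_k=1$ gives $\beta=1+O(1/n)$. In case (W) we have
\[
\oint\mathcal B\,d\zeta=0,\qquad\oint q^{-1/2}d\zeta=\pm4\pi i,\qquad\oint|q|^{-1/2}|d\zeta|=\oint\frac{|d\phi|}{|q|}=O(1),
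\]
so \eqref{AB} gives the same conclusion. By the maximum principle, $\mathcal A=1+O(1/n)$ and $\mathcal B=O(1/(n\lambda))$ in $\Omega$.

In cases $(\mathrm A_\pm)$ and (W) we have $L(P/G)=f$, and the proof is complete. In case (B) we have $L(P/G)=\kappa'f$ for a constant $\kappa'$. Since $P/(Gf)\to1$ at the origin, $\kappa'(\mathcal A(0)+\alpha\mathcal B(0)/2)=1$. Hence $\kappa'=1+O(1/n)$.
\end{proof}

\subsection{Proofs of the results on zeros}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Since $\rho\le N$, we may assume that $n$ is large. The $O(1)$ terms below do not depend on $C_0$.

\emph{Regular indices.} Put $m_k=\min(k,n-k,|k-\Re M|)$. If $k\le\Re M$, Theorem~\ref{thm:flat} gives $d(\hat z_k)\ge\pi m_k-O(1)$. If $k>\Re M$, the disc of radius $\pi m_k-O(1)$ about $\xi_k$ lies in the strip $\pi\max(0,\Re M)<\Im\xi<\pi N$. This strip is contained in $X'$, and its image contains no turning point. So the same bound holds, and moreover $|\alpha|\ge m_k$. Hence all but $O(C_0)$ indices are regular.

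\emph{Existence.} Let $k$ be regular. We claim that for $|\xi-\xi_k|\le1$,
\begin{equation}\label{rouche}
P/\Phi_1=a_k\bigl(1-e^{2(\xi-\xi_k)}+O(1/\rho)\bigr).
\end{equation}
Since $ie^{2\xi_k}=a_k$, it suffices to check that \eqref{main} holds with $a=a_k$ and $b=1$.

Suppose first that $k\le\Re M$ or that $\alpha$ is not resonant. By Lemma~\ref{lem:S}, $\xi=\pi ik+O(1)$. As $\xi$ is far from the vertices, Theorem~\ref{thm:strong}(b) applies, with $y=k+O(1)$ and $b=1$. We have $a=a_k$ unless $k-\Re M=O(1)$. In that case $d\le\pi\Im\alpha+O(1)$, so $S=1+O(1/\rho)$ and the two values are interchangeable.

Suppose next that $|\alpha+j|=\delta\le1/4$ with $1\le j\le n$, and that $k>\Re M$, that is, $k>n-j$. Then $T$ has width $O(\delta)$, and $\Re\xi=\frac12\log\delta+O(1)$. The edges of $H_\alpha$ have slope $O(\delta)$. So at this abscissa their heights differ from $\pi\Re M$ and $\pi N$ by $O(1)$. If $\Im\xi$ is within $O(1)$ of one of these heights, then $d\le t+O(1)$, and part (c) of Theorem~\ref{thm:strong} applies. Otherwise $\xi\in T\cup H_N\cup H_\alpha$ with $\Re M<y<N$, and part (b) or (c) applies. In all cases $a=S$ and $b=1$. This proves \eqref{rouche}.

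By Rouch\'e's theorem the disc contains exactly one zero, and it lies within $O(1/\rho)$ of $\xi_k$. The points $\xi_k$ are at mutual distances at least $\pi/2$. In the first case they are far from the edges of $X$. In the second case they remain separated modulo $\pi i\alpha$, because $j$ points with spacing $\pi$ leave a gap of at least $3\pi/4$. So these zeros are distinct.

\emph{The other zeros.} Let $z$ be a zero with $\rho(z)\ge C$, where $C$ is large compared with $C_0$. By Theorem~\ref{thm:strong}, $z=Z(\xi)$ falls under (b) or (c) with $b=1$. Hence, for some integer $k$,
\[
\xi=\pi i(k-\tfrac14)+\tfrac12\log a+O(1/\rho).
\]
If $a=S$, then $|\alpha|\ge c\rho$. In case (c) this holds by the definition of $\rho$, and in case (b) because $d(\xi^*)\le2|e_\alpha|$.

If $a=1$ or $\alpha$ is not resonant, it follows that $\Re\xi=O(1)$. By \eqref{re}, $t=O(1)$ and $y=k+O(1)$. As $d$ is large, $1\le k\le n$, and as before $a=a_k(1+O(1/\rho))$ and $\xi=\xi_k+O(1/\rho)$.

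If $a=S$ and $|\alpha+j|=\delta\le1/4$, then $n-j-O(1)\le k\le n+O(1)$. Should $k$ lie outside $(n-j,n]$, we have $d\le t+O(1)$, so $\delta\asymp|e^{2\xi}|=O(1/\rho)$ by \eqref{small}. A shift by $O(1)$ periods $\pi i\alpha=-\pi ij+O(1/\rho)$ then brings $k$ into $(n-j,n]$.

In all cases a lift of $z$ lies within $O(1/\rho)$ of a point $\xi_k$ with regular $k$. Hence $z=z_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
A real $\alpha_n$ can be perturbed so little that the limit points of $\nu_n$ and $r_n$ do not change. Using conjugation and passing to subsequences, we may therefore assume that $\Im\alpha_n>0$ and $r_n\to r\in[0,\infty]$. It suffices to identify the limit along a further subsequence. The necessity in (b) then follows, because different $r$ give different measures.

Let $A$ be finite, and put $A_n=\alpha_n/N$. The densities $|D_{A_n}(x)|^{1/2}/(2|x|)$ converge locally uniformly in $\overline\C\setminus\{0\}$ to a density with at most two zeros. Hence curves that are short in these metrics have small Euclidean diameter, uniformly in $n$. This has two consequences. First, by Theorem~\ref{thm:zeros} we may replace the zeros by the points $\hat z_k/N$ with regular $k$. Second, the curves
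\[
\chi_n(\tau)=Z(\pi iN\tau)/N,\qquad0\le\tau\le1,
\]
are equicontinuous, so we may assume that they converge uniformly to a curve $\chi$.

The curve $\chi$ runs from $x_+$ to $x_-$. Away from the critical points it follows trajectories of $\varpi_A$, with unit speed with respect to $m_A$. So it is made of finite critical trajectories, of total mass at most $1$. If $A\notin\R$ or $A\ge0$, it must traverse $\gamma_A$, which uses up this mass.

For $A<0$ we use the homotopy class of $\gamma_{A_n}$. The argument increases along $\chi_n$ by $\arg x_-(A_n)-\arg x_+(A_n)$, with both arguments in $(0,2\pi)$. If $A<-1$, this forces $\chi$ to traverse the left arc $\gamma_A$. If $-1\le A<0$, the increment tends to $2\pi$. So $\chi$ traverses $[x_-,x_+]$ for $\tau\le1+A$, and then $\Gamma_0$.

If $A\notin[-1,0)$ or $r=0$, Lemma~\ref{lem:S} gives $\xi_k=\pi ik+o(N)$ for all but $o(n)$ indices. (For $A=0$, only $o(n)$ indices exceed $\Re M$.) So the limit is the image of Lebesgue measure under $\chi$, as stated.

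Let $A\in[-1,0)$ and $r>0$. The indices $k\le\Re M$ contribute $m_A|_{[x_-,x_+]}$ as before. For the others we use the coordinate $\omega=\exp(-2(\xi-p_1)/\alpha_n)$, which maps the cylinder onto the punctured closed unit disc. The univalent maps $\omega\mapsto Z(\xi)/N$ are equicontinuous on the unit circle. So we may assume that they converge uniformly on the disc. The limit fixes $0$, sends $1$ to $x_-$, and sends circles about $0$ to closed trajectories. It is therefore the conformal map onto the interior of $\Gamma_0$.

By Lemma~\ref{lem:S}, the $|A|n+o(n)$ points $\omega(\xi_k)$ with $k>\Re M$ have moduli tending to $e^{-r/|A|}$. Their successive ratios equal $e^{-2\pi i/\alpha_n}$. So they become uniformly distributed on the circle of that radius, and their images contribute $m_A|_{\Gamma_r}$.

Finally, let $A=\infty$ and $x=(z-N-M)/\sqrt{NM}$. Then $\varpi/N^2\to(x^2-4)\,dx^2/4$ locally uniformly, and $S\to1$. The only finite critical trajectory of the limit is $[-2,2]$, of length $\pi$. The argument used for (a) proves (c).
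\end{proof}

\end{document}
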